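\documentclass[prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Provable Entanglement Forecasting from Single-Qubit Time Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement growth is a central signature of many-body dynamics, but its direct measurement becomes exponentially costly for large subsystems. Neural networks have forecast it from single-qubit time traces, for a few qubits and without guarantees. Here we prove that such traces suffice for almost every nearest-neighbor qubit Hamiltonian on a large enough chain or periodic lattice of any dimension. One fixed product state is prepared, and only its Bloch vectors are recorded, during an arbitrarily short window. We show that every field and coupling is a rational function of finitely many derivatives of nearby traces, and that this function can be learned once for all system sizes. For random Hamiltonians, the same data then give R\'enyi entropies, partially transposed (PT) moments, and coherence at any later time. The number of runs is independent of the system size, polynomial in the subsystem size and the forecast time, and $\widetilde O(\epsilon^{-2})$ in the error $\epsilon$. This holds even for volume-law states, whose purity is exponentially small.
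\end{abstract}

\maketitle

\textit{Introduction.} --
The spreading of entanglement after a quench distinguishes thermalizing from localized matter and marks the point where classical simulation becomes difficult. It is also hard to observe, because entanglement measures are nonlinear in the state.

Present devices place two demands on a measurement scheme. \emph{Demand 1}. Reaching large subsystems. Randomized measurements give R\'enyi entropies and PT moments at a cost exponential in the subsystem size \cite{brydges,elben}. Vermersch \emph{et al.} reduced the cost to a polynomial for one-dimensional states with finite correlation lengths \cite{vermersch}, but these lengths grow after a quench. \emph{Demand 2}. Reaching late times with simple data. Huang \emph{et al.} trained a network that takes single-qubit traces on $[0,\pi]$ and predicts entanglement on $[0,2\pi]$ \cite{huang}. They tested it on a two-parameter Ising chain of four and six qubits. Related networks infer couplings from such traces \cite{che}. These studies leave open whether the traces determine the answer in a general model, and at what cost.

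Rigorous Hamiltonian learning has relied on richer experiments, with many input states \cite{zubida,franca}, fast control \cite{liu}, or tunable thermal states of translation-invariant models \cite{chen}. The closest result is that of Gong \emph{et al.} \cite{gong}. They learn a generic two-body Hamiltonian on any graph from several uniform product states and correlations of up to four qubits. With one input state, read out along $z$ only, they treat a five-parameter translation-invariant family.

In this work, we prove that \emph{one} input state and \emph{one-body} data determine all the site-dependent parameters of a generic nearest-neighbor Hamiltonian, including all $12N-9$ parameters of a long open chain. We then turn this into an entanglement forecast that meets both demands. To our knowledge, neither statement was known.

\textit{Protocol.} --
Consider $N$ qubits on an open chain or a $D$-dimensional periodic hypercubic lattice, with the unknown Hamiltonian
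\begin{equation}
\mathcal H=\sum_x\omega_x\cdot\sigma_x+\sum_{\langle xy\rangle}\sigma_x\cdot J_{xy}\sigma_y .
\label{H}
\end{equation}
Here $\omega_x\in\mathbb R^3$, and $J_{xy}=J_{yx}^T$ is a real $3\times3$ matrix. We call all their entries couplings and write them as $c=(c_a)$. Every run starts from the same known pure product state $\ket{\psi_0}$, which is arbitrary. The input is the set of Bloch vectors $s_x(t)=\langle\sigma_x\rangle_t$ for $t\in[0,T_{\rm tra}]$, with any fixed $T_{\rm tra}>0$. For disjoint regions $A$ and $B$ and an integer $n\ge2$, the outputs are those of Ref.~\cite{huang}:
\begin{gather*}
\mathcal S^{(n)}=\frac{\log\tr\rho_A^n}{1-n},\qquad
\mathcal P_n=\tr(\rho_{AB}^{T_A})^n,\\
\mathcal C=S(\rho_{AB}^{\rm diag})-S(\rho_{AB}).
\end{gather*}

The model has two stages. The first is a local rule, shared between sites as in a convolutional layer, that maps traces to couplings. The second evaluates the outputs for the estimated couplings. In the first stage we use the local frames in which $\ket{\psi_0}=\ket{0}^{\otimes N}$.

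\textit{Analytical results.} --
The first result is that an exact local rule exists.

\begin{theorem}
For each $D$ there are integers $k$ and $L_0$ such that the following holds when all sides of the lattice are at least $L_0$. Every coupling obeys an identity
\begin{equation}
\Psi_a(\bm m)\,c_a=\Phi_a(\bm m),
\label{rule}
\end{equation}
valid for all $c$. Here $\bm m$ lists the derivatives at $t=0$, up to order $k$, of the traces within distance $k$ of that coupling. The polynomials $\Phi_a,\Psi_a$ come from a finite list that depends only on $D$, and $\Psi_a(\bm m(c))$ does not vanish identically.
\end{theorem}

Thus, outside a proper algebraic set of Hamiltonians, no other Hamiltonian of the form~(\ref{H}) produces the same traces. Some exceptions are unavoidable. On a ring of even length $N\ge4$ prepared in $\ket+^{\otimes N}$, both $\sum_{x\,\rm odd}\sigma^z_x\sigma^z_{x+1}$ and $\sum_{x\,\rm even}\sigma^z_x\sigma^z_{x+1}$ give $s_x=(\cos2t,0,0)$. Yet at $t=\pi/4$ the entropy of $A=\{1,2\}$ is $0$ for one and $2\log2$ for the other.

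The idea of the proof is that distant disorder can replace a choice of input states. Suppose that two generic Hamiltonians share their traces. A dimension count shows that a distant field can be varied in the first, and matched by a distant variation in the second. This launches the same signal into both. Its front carries single-qubit information and moves twice as fast, in powers of $t$, as any correlated part. The first two orders of the front, as it crosses a bond, fix all nine couplings of that bond.

The rule can be trained by linear algebra. For a trial $k$, let $w$ count the monomials of degree at most $k$ in $\bm m$. Draw $2w$ Hamiltonians on a finite patch from a continuous distribution, and compute $\bm m$ exactly from nested commutators. Solve Eq.~(\ref{rule}) on these examples for the $2w$ coefficients of $\Phi_a$ and $\Psi_a$. As long as some solution is not an identity, each new example almost surely lowers the dimension of the solution space. Hence all final solutions are identities. Increase $k$ until one of them has $\Psi_a\ne0$ on an example, which must happen by Theorem~1. We fix such rules once. They serve every $N$ and every $\ket{\psi_0}$.

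The second result bounds the measurement cost.

\begin{theorem}
On the lattices of Theorem~1, let the couplings be independent random variables in $[-1,1]$ with densities at most $\varrho$. Let $T,b\ge1$ and $0<\epsilon,\beta<1/3$, and fix $A$, $B$, $n$ and a time $0\le t\le T$. Then
\begin{equation}
\frac{C}{\epsilon^2}\left[\frac{n\,|AB|\,T\,b\,\log(1/\epsilon)}{\beta}\right]^{\alpha}
\label{cost}
\end{equation}
runs, none longer than $T_{\rm tra}$, yield estimates at time $t$ with
\begin{gather*}
|\hat{\mathcal S}^{(n)}-\mathcal S^{(n)}|\le\epsilon,\qquad |\hat{\mathcal C}-\mathcal C|\le\epsilon,\\
|\hat{\mathcal P}_n-\mathcal P_n|\le\epsilon|\mathcal P_n|+2^{-b}.
\end{gather*}
These bounds hold with probability at least $1-\beta$ over the Hamiltonian and the outcomes. The exponent $\alpha$ depends only on $D$, and $C$ only on $D$, $\varrho$ and $T_{\rm tra}$.
\end{theorem}

This covers the full random chain that Ref.~\cite{huang} used only for ground states, and weak random perturbations of any fixed model. The R\'enyi bound does not follow from closeness of states, since $\tr\rho_A^n$ can be exponentially small \cite{vermersch}. We obtain it by showing that, for most Hamiltonians, small errors in the couplings change this moment by a small \emph{relative} amount.

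\textit{Measurement procedure.} --
The estimates are obtained in four steps. \emph{(i) Initialization.} Prepare $\ket{\psi_0}$. \emph{(ii) Recording traces.} Evolve freely to one of a set of equally spaced times, and measure all qubits along $x$, along $y$, or along $z$. Keep only single-qubit averages. \emph{(iii) Local inversion.} Fit a polynomial to each trace to estimate $\bm m$, as in Ref.~\cite{franca}, and set $\hat c_a=\Phi_a/\Psi_a$. \emph{(iv) Forecasting.} Evaluate the outputs with the couplings $\hat c$ in the light cone of $AB$.

The same record also gives static entanglement. Step (iii) finds all couplings to accuracy $\xi$ with $\widetilde O(\xi^{-2})\,{\rm poly}(N/\beta)$ runs. If $\mathcal H$ has a gap $\Delta$, a small enough $\xi\propto\epsilon\Delta/N$ fixes its ground state to trace distance $\epsilon$, by standard perturbation theory. That state never has to be prepared.

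\textit{Conclusion.} --
We have shown that the early Bloch vectors of one quench determine a generic nearest-neighbor Hamiltonian locally, and give its later entanglement at polynomial measurement cost.

Three limitations suggest further work. First, we have not evaluated $k$, $L_0$ or $\alpha$. They may be large, and the theorems need not cover the four- and six-qubit systems of Ref.~\cite{huang}. Second, the bounds count measurements. Step (iv) is a many-body simulation, whose classical cost can be exponential in the size of the light cone. Third, we assume shot noise only and a regular lattice. Decoherence and general graphs remain open.

\onecolumngrid
\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

\textit{I. Cumulants and screening.} --
In Secs.~I--III we take $\ket{\psi_0}=\ket{0\cdots0}$, with Bloch vector $e=e_z$. We rescale time so that $\dot\sigma_x=(\omega_x+\sum_yJ_{xy}\sigma_y)\times\sigma_x$. The lattice is $\mathbb Z^D$ or a half-line, with the graph distance. Expectation values are formal power series in $t$ whose coefficients are polynomials in $c$ over $\mathbb Q$. They therefore make sense for complex $c$, with bilinear dot products. We write $\ord$ for the lowest power of $t$ in a series. A \emph{derivation} is an additive map $\delta:\mathbb C\to\mathbb C$ obeying the Leibniz rule, and it acts on series coefficientwise.

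For a finite set of sites $Q$, let $\kappa_Q$ be the tensor of joint cumulants of the $\sigma_x$ with $x\in Q$. Thus $\kappa_{\{x\}}=s_x$, and $\kappa_Q(0)=0$ for $|Q|\ge2$. The equations of motion have the following structure.

\smallskip
(H) \emph{$\dot\kappa_Q$ is a finite sum of rational multiples of terms $c_a\kappa_{Q_1}\cdots\kappa_{Q_r}$. The support $X$ of $c_a$ meets $Q$. Each $Q_i$ lies in $Q\cup X$ and meets $X$, and together the $Q_i$ cover $Q\setminus X$.}
\smallskip

To see this, use the generating function $Z=\langle\prod_x(1+\xi_x\cdot\sigma_x)\rangle$. For $X=\{x,y\}$ write $Z=Z_0+\xi_x\cdot Z_x+\xi_y\cdot Z_y+\xi_x\cdot Z_{xy}\xi_y$. A term on $X$ contributes to $\dot Z/Z$ a power series in $\xi_x$, $\xi_y$ and the ratios $Z_x/Z_0$, $Z_y/Z_0$, $Z_{xy}/Z_0$. This series vanishes at $\xi_x=\xi_y=0$. The ratios equal $\partial_x\log Z$, $\partial_y\log Z$ and $\partial_x\partial_y\log Z+\partial_x\log Z\,\partial_y\log Z$ at $\xi_x=\xi_y=0$. Differentiating once at each site of $Q$ gives (H). One-site terms are treated in the same way.

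In (H) we have $\diam Q\le1+\sum_i\diam Q_i$. Induction on the power of $t$ then gives
\begin{equation}
\ord\kappa_Q\ge\diam Q .
\label{diam}
\end{equation}

\begin{lemma}
Let a derivation $\delta$ annihilate all couplings whose support meets a finite set $W$, and let $d(x)$ be the distance from $x$ to the complement of $W$. Suppose that $\ord\delta s_x\ge\lambda(x)$ for all $x$, where $\lambda$ changes by at most one between neighbors. Then, for $|Q|\ge2$,
\[
\ord\delta\kappa_Q\ge\min\big\{\max_Q\lambda,\ \max_Qd+\min_Qd\big\}.
\]
\end{lemma}

\begin{proof}
Call the right side $\chi(Q)$, and put $\chi(\{x\})=\lambda(x)$. We prove $\ord\delta\kappa_Q\ge\min\{m,\chi(Q)\}$ by induction on $m$. Since $\delta\kappa_Q(0)=0$, it suffices to show that $\delta$ of each term in (H) has order at least $\min\{m,\chi(Q)-1\}$.

If $\delta$ acts nontrivially on $c_a$, then $X$ misses $W$. Hence $\min_Qd=0$ and $\chi(Q)\le\max_Qd\le\diam Q$. By Eq.~(\ref{diam}), the product has order at least $\diam Q-1$.

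If $\delta$ acts on $\kappa_{Q_1}$, the other factors have total order at least $\Delta=\sum_{i>1}\diam Q_i$. So we need $\chi(Q_1)\ge\chi(Q)-\Delta-1$. Every site of $Q$ is within $\Delta+1$ of $Q_1$, so the maxima of $\lambda$ and $d$ drop by at most $\Delta+1$. This suffices if $|Q_1|=1$ or $\min_{Q_1}d\ge\min_Qd$.

Otherwise $X=\{x,y\}$ with $x\in Q$ and $y\in Q_1\setminus Q$, where $d(y)+1=d(x)=\min_Qd$. The set $Q_1$ also contains a site of $Q$, so $\max_{Q_1}d\ge d(x)=\max_Xd$. Every site of $Q\setminus Q_1$ is within $\Delta$ of $X$. The maximum of $d$ thus drops by at most $\Delta$, and its minimum by one.
\end{proof}

\textit{II. Signals from a distant field.} --
Choose the couplings $c$ algebraically independent over $\mathbb Q$, and let $\mathbb K=\mathbb Q(c)$. Let $c'$ be any complex couplings with the same traces. We use standard facts about transcendence degrees and derivations \cite{lang}.

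Choose an origin and a first axis, write $x=(x_1,x_\perp)$, and take an integer $\ell\ge3$. Define a window and a set of sources by
\[
W=\{|x|_\infty\le10\ell\},\qquad
Y=\{y:\ 11\ell<y_1\le12\ell,\ y_\perp\in(2\mathbb Z)^{D-1},\ |y_\perp|_\infty\le\ell\}.
\]
The set $Y$ consists of at least $\ell^{D-1}$ lines of $\ell$ sites each. Let $\mathbb K_0$ be the field generated by all of $c$ except the $\omega_y$ with $y\in Y$. Let $\mathcal Z$ be a finite set of primed couplings that includes all those meeting $W$.

Order $Y$ by increasing $y_1$, breaking ties arbitrarily. Call $y$ \emph{free} if the three components of $\omega_y$ are algebraically independent over the field generated by $\mathbb K_0$, $\mathcal Z$ and the earlier source fields. Computing $\td(\mathbb K(\mathcal Z)/\mathbb K_0)$ in two ways shows that the number of nonfree sources is at most
\begin{equation}
r=\td(\mathcal Z/\mathbb K_0)-\td(\mathcal Z/\mathbb K).
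\label{r}
\end{equation}
If $r<\ell^{D-1}(\ell-1)$, some line therefore has two free sources. Define the mean field $h_x=\omega_x+\sum_yJ_{xy}s_y$.

\begin{lemma}
Suppose that a line has two free sources. Label its sites by their first coordinate $0,1,2,\dots$. Then $J'_{01}=J_{01}$ and $h_0'(0)=h_0(0)$.
\end{lemma}

\begin{proof}
Write $[x]$ for the matrix of $y\mapsto x\times y$, and put $E=[e]$. Let $\Pi$ project on the plane transverse to $e$, where $E^2=-1$. Decompose
\[
J=J_{01}=M+g\,e^T+e\,\tilde g^T+U\,ee^T,\qquad P=ME-EM,
\]
with $M=\Pi J\Pi$ and $g,\tilde g$ transverse. Write $M_{i,i+1}$ for the transverse blocks of the other bonds on the line.

\emph{(i) The signal.} Let $j$ be a free source, and put $p=j+1$. There is a derivation $\delta$ that annihilates $\mathbb K_0$, $\mathcal Z$ and the earlier source fields, with $\delta\omega_j$ arbitrary. A field at distance $i$ from $x$ first enters $s_x$ at order $i+1$. Hence $\ord\delta s_x\ge\lambda(x)$, where $\lambda(x)-1$ is the distance from $x$ to the set formed by $j$ and the later sources. We have
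\[
\lambda(0)=p,\qquad\lambda(1)=p-1,\qquad\lambda(2)=p-2.
\]
The other neighbors of $0$ have $\lambda=p+1$, and the other neighbors of $1$ have $\lambda=p$.

All these sites have $d\ge9\ell-1$, while $p\le12\ell+1$. Both systems have the same $\delta s_x$, and $\delta$ annihilates the couplings of both that meet $W$. Lemma~1 thus gives, for sets $Q$ of these sites,
\begin{equation}
\ord\delta\kappa_Q\ge\max_Q\lambda\qquad\text{in both systems.}
\label{screen}
\end{equation}

Only the straight path from $j$ contributes to the leading term $v$ of $\delta s_1$. Its nested commutator gives
\[
v=v_0\frac{t^{p-1}}{(p-1)!},\qquad v_0=(-EM_{12})\cdots(-EM_{j-1,j})(-E\,\delta\omega_j).
\]
The unprimed blocks are invertible on the plane, so $v_0$ can be any transverse vector. Likewise, the leading term of $\delta s_2$ is $w=M_{12}^{-1}E\dot v$. Put $V=v_0t^p/p!$, so that $\dot V=v$ and $tv=pV$.

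\emph{(ii) The induced correlation.} Steps (ii) and (iii) apply to either system, and we omit primes on its couplings. With $C_{xy}=\kappa_{\{x,y\}}$ and $C=C_{01}$, the Pauli algebra gives
\begin{align}
\dot s_x&=h_x\times s_x+\sum_{y}\sum_{b=1}^3(J_{xy}e_b)\times(C_{xy}e_b),\label{one}\\
\dot C&=-[s_0]J(1-s_1s_1^T)+(1-s_0s_0^T)J[s_1]-C\,[J_{12}s_2]+\mathcal R.\label{two}
\end{align}
The remainder $\mathcal R$ consists of couplings multiplied by
\[
C,\quad Cs_0,\quad Cs_1,\quad \kappa_{\{0,1,z\}},\quad Cs_z\ (z\ne2),\quad C_{z1}s_0\ (z\sim0),\quad C_{0z}s_1\ (z\sim1).
\]
Here $z\notin\{0,1\}$ is a neighbor of $0$ or $1$, and $\sim$ denotes adjacency. Each cumulant in this list vanishes at $t=0$, and its variation has order at least $p$ by Eq.~(\ref{screen}). Each Bloch vector in the list has a variation of order at least $p-1$. Hence $\delta\mathcal R=O(t^p)$. Equation~(\ref{two}) also gives $C=tP+O(t^2)$.

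Let $F=J_{12}w$. Varying Eq.~(\ref{one}) at site $1$ gives $\dot v=-EF$ at leading order. Also $e\cdot F=\gamma\cdot\dot v$, where the transverse vector $\gamma$ depends on the system but not on $p$ or $v_0$. Let $\Gamma$ be the $t^p$ term of $\delta C$. We vary Eq.~(\ref{two}) and use $[x]=(e\cdot x)E+e(Ex)^T-(Ex)e^T$ to obtain
\begin{align*}
\dot\Gamma&=EJ(ve^T+ev^T)+\Pi J[v]-tP[F]\\
&=Eg\,v^T+g(Ev)^T-P(v+t\dot v)e^T-t(\gamma\cdot\dot v)PE .
\end{align*}
Integration yields
\begin{equation}
\Gamma=Eg\,V^T+g(EV)^T-p\,PVe^T-(p-1)(\gamma\cdot V)PE .
\label{Gamma}
\end{equation}

\emph{(iii) Crossing the bond.} Put $u=\delta s_0$. The vector $a=\dot s_0(0)=-Eh_0(0)$ is part of the data, and it fixes the transverse part of $h_0(0)$. Let $h_z=e\cdot h_0(0)$. Varying Eq.~(\ref{one}) at site $0$ gives
\begin{equation}
\dot u=-EJ\,\delta s_1+t(Jv)\times a+h_0(0)\times u+\sum_b(Je_b)\times(\Gamma e_b)+O(t^{p+1}).
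\label{u}
\end{equation}
At order $t^{p-1}$ this reads $\dot u=-EMv$. Since $u$ and $v$ are shared and $v_0$ is arbitrary, $M'=M$ and $P'=P$.

Next take the $e$ component at order $t^p$. The second and third terms contribute $p\,a\cdot EMV$ and $a\cdot EMV$. The sum over $b$ contributes $\tr[(EJ)^T\Gamma]$. Using $M+EME=EP$ and $\tr[(EM)^TPE]=0$, we find
\[
e\cdot\dot u=(p+1)\,(a\cdot EMV+g\cdot EPV).
\]
For the example
\begin{equation}
E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad M=\begin{pmatrix}1&0\\1&1\end{pmatrix},
\qquad\text{we have}\qquad P=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{ex}
\end{equation}
Thus $\det P$ is a nonzero polynomial, and $P$ is invertible for our algebraically independent $c$. It follows that $g'=g$.

The term $EJ\,\delta s_1$ is now the same in both systems. The remaining transverse part of Eq.~(\ref{u}) at order $t^p$ is
\[
E\big[p(\tilde g\cdot V)a-h_zEMV+\Gamma(\tilde g+Ue)\big]=E\,G_pV,
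\]
where, by Eq.~(\ref{Gamma}),
\[
G_p=(pa+Eg)\tilde g^T+g\tilde g^TE-h_zEM-pUP-(p-1)PE\tilde g\gamma^T .
\]
So $G'_p=G_p$ for both free sources. This expression is affine in $p$, so the equality extends to $p=1$, where $\gamma$ drops out. The differences between the two systems therefore satisfy
\[
(a+Eg)\,\Delta\tilde g^T+g\,\Delta\tilde g^TE-\Delta h_z\,EM-\Delta U\,P=0 .
\]
These are four linear equations in four unknowns, and their determinant is a polynomial in $(a,g,M)$. Take $a=e_y$, $g=0$ and the matrix $M$ of Eq.~(\ref{ex}). The first row becomes $\Delta h_z(1,1)-\Delta U(1,0)=0$, and the second row then gives $\Delta\tilde g=0$. The polynomial is thus nonzero. Since the entries of $(a,g,M)$ are algebraically independent, all the differences vanish.
\end{proof}

\textit{III. Proof of Theorem 1.} --
Let $\mathbb F\subset\mathbb K$ be the field generated by the Taylor coefficients of all traces. We show that $\mathbb F=\mathbb K$. Since $\mathbb F$ is countable, every complex number outside $\mathbb F$ is moved by some automorphism $\theta$ of $\mathbb C$ that fixes $\mathbb F$. For any such $\theta$, the couplings $c'=\theta(c)$ have the same traces as $c$. It suffices to show that $c'=c$.

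\emph{(i) On $\mathbb Z^D$, every coupling is algebraic over $\mathbb F$.} Choose $\theta$ to send a transcendence basis of $\mathbb K/\mathbb F$ to numbers algebraically independent over $\mathbb K$. Then $\theta(\mathbb K)$ and $\mathbb K$ are algebraically independent over $\mathbb F$. In particular, an element of $\mathbb K$ fixed by $\theta$ is algebraic over $\mathbb F$.

For a cube $\Lambda$, let $c_\Lambda$ comprise the fields on its sites and the $D$ forward bonds of each site. Define
\[
\tau_*=\inf_\Lambda\ \td(c_\Lambda/\mathbb F)/|\Lambda| .
\]
Put $\eta=21^{-D}/2$, and pick a cube $\Lambda_0$ whose ratio is at most $\tau_*+\eta$. The value $\td(c_{\Lambda_0}/\mathbb F)$ is already attained over the field generated by some finite set $\mathcal D$ of Taylor coefficients.

For large $\ell$, choose a cube $\Lambda$ tiled by translates of $\Lambda_0$, such that $c_\Lambda$ includes every coupling meeting $W$. We may take $\Lambda$ within a bounded distance of $W$, with $|\Lambda|\le(21\ell)^D$. The corresponding translates of $\mathcal D$ involve only couplings within a bounded distance of $W$. They therefore lie in $\mathbb K_0$, and they are fixed by $\theta$. With $\mathcal Z=c'_\Lambda$, subadditivity over the tiles gives
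\[
\td(\mathcal Z/\mathbb K_0)\le(\tau_*+\eta)|\Lambda| .
\]
On the other hand, independence gives
\[
\td(\mathcal Z/\mathbb K)=\td(\mathcal Z/\mathbb F)=\td(c_\Lambda/\mathbb F)\ge\tau_*|\Lambda| .
\]
So $r\le\ell^D/2$ in Eq.~(\ref{r}), and Lemma~2 applies on some line. One bond tensor and one mean field $h_x(0)$ are thus fixed by $\theta$, and are algebraic over $\mathbb F$. Translations and permutations of the axes act as automorphisms of $\mathbb K$ that preserve $\mathbb F$. Hence all $J_{xy}$ and $h_x(0)$ are algebraic over $\mathbb F$, and so are all $\omega_x$.

\emph{(ii) On $\mathbb Z^D$, $\mathbb F=\mathbb K$.} By (i) and translation invariance, each coupling is algebraic over finitely many Taylor coefficients, of bounded order and at bounded distance. For \emph{any} $\theta$ fixing $\mathbb F$, the primed coupling is algebraic over the same coefficients. Let $\mathcal Z$ be the primed couplings meeting $W$. For large $\ell$ they are algebraic over $\mathbb K_0$, so $r=0$. Lemma~2 now applies at every origin and along every axis, which gives $c'=c$.

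Each coupling is therefore a ratio $\Phi_a/\Psi_a$ of polynomials in finitely many Taylor coefficients. Because $c$ is algebraically independent, Eq.~(\ref{rule}) holds as a polynomial identity. Up to translation, $3+9D$ identities suffice.

\emph{(iii) Ends and finite lattices.} On the half-line, the identities of (ii) remain valid beyond a bounded distance from the end. So $c'$ and $c$ differ in a bounded number of entries, and $r$ is bounded as $\ell$ grows. Lemma~2, with the sources placed away from the end, again gives $c'=c$. This supplies finitely many further identities for the couplings near the end.

Each identity involves only a bounded neighborhood of the lattice. It therefore holds unchanged on a large enough torus or open chain, with mirror images used at the right end. \qed

\medskip
\textit{IV. Proof of Theorem 2.} --
We return to the original time unit. Below, ``poly'' means a bound of the form~(\ref{cost}) without the factor $\epsilon^{-2}$. The next lemma adapts to bounded densities the slow growth of derivatives that Kelley and Meka proved for Gaussian inputs \cite{km}.

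\begin{lemma}
Let $\phi$ be a real polynomial of degree at most $d$ in $q$ independent variables $c_a$, each with density at most $\varrho$. With probability at least $1-\beta$, all real vectors $z$ satisfy
\[
|\phi(c+z)-\phi(c)|\le\big[\exp(16\varrho q^2d^4\|z\|_\infty/\beta)-1\big]\,|\phi(c)| .
\]
\end{lemma}

\begin{proof}
Let $F_i=\nabla^i\phi$, with the Euclidean tensor norm. Fix $i<d$, an index $a$, and all variables other than $c_a$. Then $\|F_i\|^2$ is a polynomial of degree at most $2d$ in $c_a$. If it vanishes identically, so does $\partial_aF_i$.

Otherwise, $c_a$ is at distance at least $\nu$ from all its complex roots, except with probability $4d\varrho\nu$. In that case $\|F_i\|^2$ grows by a factor of at most $(1+1/2d)^{2d}<3$ within distance $\nu/2d$ of $c_a$. Bernstein's inequality \cite{be} bounds the derivative of a degree-$d$ polynomial at the center of an interval by $d$ times its maximum, divided by the half-width. Applied to each projection of $F_i$, it gives $\|\partial_aF_i\|\le(4d^2/\nu)\|F_i\|$.

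Take $\nu=\beta/(4\varrho qd^2)$ and a union bound over $i$ and $a$. Then $\|F_i\|\le(4\sqrt q\,d^2/\nu)^i|\phi(c)|$ for all $i$. Summing the Taylor series, with $\|z\|_2\le\sqrt q\|z\|_\infty$, proves the claim.
\end{proof}

\emph{(i) Light cone.} Put $\eta=\epsilon^22^{-b-n|AB|}/100$. By the Lieb--Robinson bound \cite{ns}, discarding all terms farther than $R$ from $AB$ changes $\rho_{AB}(t)$ by at most $O(|AB|)\exp[O(T)-\Omega(R)]$ in trace norm. We choose $R={\rm poly}$ so that this is at most $\eta/n$. The number of remaining couplings is $q=O(|AB|R^D)={\rm poly}$.

\emph{(ii) Derivatives.} After $i$ commutators with $\mathcal H$, a one-qubit Pauli operator is a sum of strings of weight at most $i+1$. Each string meets $O(i+1)$ terms. Hence $|\partial_t^is_x|\le i!\,K^i$ componentwise for all real $t$, where $K$ depends only on $D$. On $[0,\tau]$, with $\tau=\min\{T_{\rm tra},1/(2K)\}$, the Taylor polynomial of degree $m\ge k$ has error at most $2^{-m}$.

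Estimate each of the $O(q)$ required traces to accuracy $2^{-m}$ at $4m^2$ equally spaced times. By Hoeffding's inequality, $O(m^24^m\log(qm/\beta))$ runs achieve this with probability $1-\beta/3$. Fit a polynomial of degree $m$ that minimizes the largest residual. On the grid, it differs from the Taylor polynomial by at most $4\cdot2^{-m}$.

Markov's inequality \cite{be} states that $\|f'\|_\infty\le(2m^2/\tau)\|f\|_\infty$ on $[0,\tau]$ for such polynomials. It first bounds the difference by $8\cdot2^{-m}$ on the whole interval. It then bounds the error in $\bm m$ by $O(m^{2k}2^{-m})$. Accuracy $\nu$ in $\bm m$ thus costs $\nu^{-2}\,{\rm polylog}(q/\nu\beta)$ runs.

\emph{(iii) Couplings.} The change to the frame of $\ket{\psi_0}$ acts orthogonally on each field and each bond tensor. So the boundedly many couplings that enter $\Psi_a$ have a bounded joint density on a fixed box. A fixed nonzero polynomial of degree at most $k'$ is smaller than $\zeta$ in modulus on a subset of that box of volume $O(\zeta^{1/k'})$ \cite{cw}. With probability $1-\beta/3$, all the required denominators therefore exceed some $\zeta=\Omega((\beta/q)^{k'})$ in modulus.

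For the estimate $\hat{\bm m}$, Eq.~(\ref{rule}) gives $|\Phi_a(\hat{\bm m})-c_a\Psi_a(\hat{\bm m})|=O(\nu)$. Taking $\nu$ to be a small constant times $\zeta\xi$ gives every coupling to accuracy $\xi$. We rotate back and clip the estimates to $[-1,1]$. The cost is
\begin{equation}
\xi^{-2}\,(q/\beta)^{O(1)}\,{\rm polylog}(1/\xi)\quad\text{runs.}
\label{couplingcost}
\end{equation}

\emph{(iv) Moments.} Let $\mu$ be $\tr\rho_A^n$ or $\mathcal P_n$. Each is the expectation of a permutation operator on $n$ copies of $\rho_{AB}$. Let $f(c)$ be its value for the truncated Hamiltonian. By (i), $|f(c)-\mu|\le\eta$.

In the commutator expansion of $f$, the part of degree $i$ is a real polynomial bounded by $(2nqT)^i/i!$ on $[-1,1]^q$. So a polynomial $\phi$ of degree $d=O(nqT+\log(1/\eta))={\rm poly}$ approximates $f$ to within $\eta$ on this cube. Apply Lemma~3 to both moments, each with failure probability $\beta/6$. For a suitable $\xi=\epsilon/{\rm poly}$ it gives $|\phi(\hat c)-\phi(c)|\le(\epsilon/4)|\phi(c)|$. Hence
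\[
|f(\hat c)-\mu|\le(\epsilon/4)|\mu|+5\eta .
\]
This is the claim for $\mathcal P_n$. Since $\tr\rho_A^n\ge2^{-n|A|}$, that moment has relative error at most $\epsilon/2$. Its logarithm, and therefore $\mathcal S^{(n)}$, has error at most $\epsilon$.

\emph{(v) Coherence.} The forecast state is within trace distance $\nu'=\eta+qT\xi$ of $\rho_{AB}(t)$, and dephasing does not increase this distance. By the Fannes--Audenaert inequality \cite{audenaert}, each entropy in $\mathcal C$ changes by at most $\nu'|AB|\log2+h_2(\nu')$, where $h_2$ is the binary entropy. This is below $\epsilon/2$ for a suitable $\xi=\epsilon/{\rm poly}$.

The failure probabilities add up to $\beta$. Inserting $\xi=\epsilon/{\rm poly}$ into Eq.~(\ref{couplingcost}) gives Eq.~(\ref{cost}). \qed

\end{document}
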